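\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oG}{\overline{\mathcal{G}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aobs}{\mathcal{A}^{obs}}
\newcommand{\Id}{\mathbb{I}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\noindent{\LARGE\bf Constructing invariant Hadamard states\\[2mm] for arbitrary potentials}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small{\bf Abstract}.
We study real, vector valued fields on a globally hyperbolic spacetime, governed by a formally self-adjoint, normally hyperbolic operator $P$ plus a smooth potential $V$. Let $\cG$ be any group of symmetries of $P$. We prove that, if $\cG$ preserves one Cauchy surface, then for every $V$ there is a pure, quasi-free Hadamard state invariant under all elements of $\cG$ which preserve $V$. The state is the purification of one given by a closed formula in the causal propagator. This improves a theorem of Dappiaggi and Drago, which requires an invariant Hadamard state for $P$ as an input. We also prove a converse: if $\cG$ traps no null line and invariant Hadamard states exist in this sense for every $V$, then $\cG$ preserves a Cauchy surface. In particular the two properties are equivalent on every spacetime without null lines. An example on $\bR\times\mathbb{H}^3$ shows that the condition on null lines cannot be omitted from the converse.}

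\section{Introduction}

In algebraic quantum field theory a free field on a globally hyperbolic spacetime is quantized in two stages. The equation of motion fixes an algebra of observables, on which the symmetries of the model act by automorphisms. One must then select a state, and in general the geometry offers no preferred choice. It is commonly agreed that the state should obey the Hadamard condition, which prescribes the wavefront set of its two-point function \cite{KW,Rad}.

If symmetries are disregarded, the existence of such states is settled. It was obtained by deforming the metric in \cite{FNW} and by pseudodifferential calculus in \cite{GW}. General formally self-adjoint, normally hyperbolic operators on vector bundles with a positive fibre metric are covered by \cite{IS,FS}, and timelike boundaries have been treated in \cite{CS}.

Much less is known if the state is required to be invariant. Over a compact group one can average. For non-compact groups the known constructions exploit special features of the background, such as stationarity together with positivity of the energy \cite{SV}, a decomposition in modes \cite{Olb,TB}, or a null boundary \cite{DMP,Mor}. On the negative side, there are black hole and mirror backgrounds for which no-go results are available \cite{KW,KL}.

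A statement valid for general spacetimes and general potentials is due to Dappiaggi and Drago \cite[Theorem 4.1]{DD}. They start from a quasi-free Hadamard state for an operator $P$ and transport it to $P+V$ with an extended M\o ller operator, built from a cut-off $\chi^+(t)$. If the initial state and $V$ are invariant under a complete Killing field $\xi$ with $\mathcal{L}_\xi\chi^+=0$, then so is the new Hadamard state. The removal of the cut-off was later analysed in \cite{DG}, and M\o ller operators were extended to changes of the metric and to boundary value problems in \cite{MMV,DGM}. The last of these papers points to the lack of control on isometries as the main drawback of the method. The theorem of \cite{DD} leaves two questions, which to our knowledge have remained open. It does not say whether the initial invariant state exists, nor whether the restriction on $\xi$ belongs to the problem or only to the method.

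Our aim is to answer both. Let $\cG$ be an arbitrary group of symmetries of $P$, and let $\cG_V$ be the subgroup preserving $V$. Our main result, Theorem \ref{main}, states that a pure, quasi-free, $\cG_V$-invariant Hadamard state exists for every $V$ as soon as $\cG$ preserves a single Cauchy surface. No initial state is needed, nothing is assumed about the geometry or about $V$ at infinity, and $\cG$ need not be compact, connected or amenable. Conversely, the existence of a $\cG_V$-invariant Hadamard state for every $V$ forces $\cG$ to preserve a Cauchy surface, provided that no null line stays in a compact set modulo $\cG$. We show by an example that this proviso is needed. We do not classify the groups which violate it.

The first step is geometric. We show that a group preserving a Cauchy surface preserves a Cauchy temporal function, and we characterize these groups by a properness condition. Invariant temporal functions were constructed for compact groups in \cite{Mul}, and temporal functions with invariant differential, on spacetimes without observer horizons, in \cite{GZ}. We borrow the idea of averaging from these papers.

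The second step is the construction of the state. After a rescaling, multiplication by a function of time embeds the solutions symplectically in a space of test functions of $t$ with values in $L^2$ of a Cauchy surface. On that space we use the kernel $-\frac1\pi(t-t'-i0)^{-2}$. This kernel is familiar from Killing horizons \cite{KW} and from null infinity \cite{DMP,Mor}, while smooth cut-offs in time were used to produce Hadamard states on special backgrounds in \cite{Olb,TB,BF}. Our observation is that, along timelike lines, their combination gives exactly the commutation relations and the Hadamard condition on every globally hyperbolic spacetime.

The third step is the converse. An invariant state forces the commutator to be bounded along the orbits of the group. On the other hand the commutator is an entire function of order at most $1/2$ of the coupling constant. Through the Phragm\'en--Lindel\"of principle, boundedness for all real couplings becomes a restriction on the causal structure.

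The paper is organized as follows. Section \ref{sec:geo} deals with the geometry of the symmetry group, and Section \ref{sec:prop} with the dependence of the causal propagator on the potential. In Section \ref{sec:state} we construct the states. In Section \ref{sec:main} we derive two obstructions to invariance and prove the main theorem. Section \ref{sec:ex} contains the example with a trapped null line.

\section{The symmetry group -- Invariant Cauchy surfaces}\label{sec:geo}

Let $(M,g)$ be a connected, time oriented, globally hyperbolic spacetime of dimension $n\geq2$ and signature $(-,+,\dots,+)$. Cauchy surfaces are always smooth and spacelike. We write $\ll$ and $\leq$ for the chronological and causal relations. The Lorentzian distance $d_g$ is finite and continuous, and for $x\ll y$ it is realized by a timelike geodesic. For these facts and for limit curves we refer to \cite{BEE}. We say that a sequence \emph{diverges} if it eventually leaves every compact set.

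A \emph{Cauchy temporal function} is a smooth function $t$ such that $dt(X)>0$ for every future directed causal vector $X$ and such that $t$ maps every inextendible causal curve onto $\bR$. Such functions exist on every globally hyperbolic spacetime \cite{BS}. The gradient lines of $t$ identify $M$ with $\bR\times\Sigma$, where $\Sigma=t^{-1}(0)$, in such a way that
\begin{equation}\label{split}
g=-\beta\,dt^2+h_t .
\end{equation}

Let $E\to M$ be a real vector bundle of finite, positive rank, with a positive fibre metric $\langle,\rangle$ and a compatible connection $\nabla$. We denote by $\Gamma_0(E)$ the smooth, compactly supported sections, and we set $(f,f')\doteq\int_M\langle f,f'\rangle\,d\mu_g$. These pairings are extended bilinearly to complex sections. A \emph{potential} is a smooth field of symmetric endomorphisms of $E$. Real functions and real constants are special cases. We fix an operator $P$ which is the sum of $\tr_g\nabla^2$ and a potential, and for every potential $V$ we set $P_V\doteq P+V$.

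\begin{definition}
A {\bf symmetry} of $P$ is a vector bundle automorphism $\gamma$ of $E$ which preserves $\langle,\rangle$, covers a time orientation preserving isometry, also denoted by $\gamma$, and commutes with $P$ when acting on sections by $(\gamma f)(x)\doteq\gamma(f(\gamma^{-1}x))$. For a group $\cG$ of symmetries and a potential $V$ we set
$$\cG_V\doteq\{\gamma\in\cG\;|\;\gamma V=V\gamma\}.$$
We call $\oG$ the closure of the image of $\cG$ in the isometry group of $(M,g)$.
\end{definition}

Symmetries preserve $\nabla$, since $[P,a]=2\nabla_{\mathrm{grad}\,a}+\square_ga$ for every function $a$. Moreover $\oG$ is a Lie group, which acts smoothly on $M$ and properly on the bundle of orthonormal frames; see for instance \cite[Section 2.2]{GZ}.

\begin{proposition}\label{spatial}
The following statements are equivalent:
\begin{enumerate}
\item $\cG$ preserves a Cauchy surface.
\item For every compact $K\subset M$ the set $\{\gamma\in\oG\;|\;\gamma K\cap J^+(K)\neq\emptyset\}$ is relatively compact.
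\item $\cG$ preserves a Cauchy temporal function.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly {\em 3.} implies {\em 1.} Assume {\em 1.} and let $\Sigma$ be the invariant surface. Being closed, it is preserved by $\oG$. The set $C\doteq(J^+(K)\cup J^-(K))\cap\Sigma$ is compact. An inextendible causal curve which meets both $K$ and $\gamma K$ crosses $\Sigma$ at a point of $C\cap\gamma C$. The orthonormal frames over $C$ whose first vector is the future unit normal of $\Sigma$ form a compact set $\mathcal F$, and $C\cap\gamma C\neq\emptyset$ implies $\mathcal F\cap\gamma\mathcal F\neq\emptyset$. Properness on the frame bundle gives {\em 2.}

Assume {\em 2.} Given $x\in M$, choose $p\ll x$ and a Cauchy temporal function $\tau$ of the globally hyperbolic spacetime $I^+(p)$, with $\tau(x)=1$. Let $\Theta\in C^\infty(\bR)$ vanish on $(-\infty,0]$, have positive derivative on $(0,\infty)$ and be unbounded. Set $F\doteq\Theta\circ\tau$ on $I^+(p)$ and $F\doteq0$ elsewhere.

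The function $F$ is smooth. Indeed, a future directed timelike curve issuing from $q\in\partial I^+(p)$ enters $I^+(p)$ at once and is past inextendible there. Hence it contains a point $q'$ with $\tau(q')<0$, and $F$ vanishes on the neighbourhood $I^-(q')$ of $q$. Moreover $dF(X)\geq0$ for future directed causal $X$, with strict inequality where $F>0$, and $F\to\infty$ along every future inextendible causal curve which meets $\{F>0\}$.

Using a right Haar measure, define
$$T(y)\doteq\int_{\oG}F(\gamma y)\,d\gamma .$$
By {\em 2.}, only a compact set of $\gamma$ contributes when $y$ ranges in a compact set. Thus $T$ is smooth and invariant, and $T(x)>0$. If $T(y)>0$, then $F(\gamma y)>0$ for a non-empty open set of $\gamma$. Consequently $T$ has the properties just listed for $F$, the last one by monotone convergence.

Choose countably many functions $T_j$ of this kind such that the sets $\{T_j>0\}$ cover $M$. Choose $\varepsilon_j>0$ such that $t^+\doteq\sum_j\varepsilon_jT_j$ converges in $C^\infty(M)$. Then $t^+$ is positive and invariant, $dt^+(X)>0$ for all future directed causal $X$, and $t^+\to\infty$ along every future inextendible causal curve. Reversing the time orientation gives a function $t^-$ with the opposite monotonicity. The difference $t^+-t^-$ is an invariant Cauchy temporal function.
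\end{proof}

The analysis of states will not give condition {\em 2.} directly, but two weaker properties. The gap between them is accounted for by the following notion.

\begin{definition}\label{trapped}
A {\bf null line} is an inextendible, achronal causal curve. It is necessarily a null geodesic, up to parametrization. We say that $\cG$ {\bf traps} a null line if the latter lies in the closure of $\cG K$ for some compact $K\subset M$.
\end{definition}

A group as in Proposition \ref{spatial} traps no null line, because an invariant Cauchy temporal function is bounded on $\cG K$. The proof of the first statement below adapts that of \cite[Theorem 3.1]{GZ}.

\begin{proposition}\label{criterion}
Suppose that $\cG$ traps no null line. Then $\oG$ acts properly on $M$. Suppose in addition that
\begin{itemize}
\item[{\rm(C1)}] there are no $x\in M$ and $\gamma\in\cG$ with $x\ll\gamma x$;
\item[{\rm(C2)}] for every relatively compact open $U\subset M$ there is a compact $L\subset M$ such that $I^+(U)\cap I^-(\gamma U)\subset\oG L$ for all $\gamma\in\cG$.
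\end{itemize}
Then $\cG$ preserves a Cauchy surface.
\end{proposition}

\begin{proof}
If the action is not proper, there are a divergent sequence $\gamma_j\in\oG$ and points $p_j\to p$ with $\gamma_jp_j\to q$. By properness on the frame bundle, the differentials of $\gamma_j$ at $p_j$ are unbounded. Null vectors span each tangent space. Hence, along a subsequence, there are null vectors $v_j\in T_{p_j}M$ with $v_j\to0$ and $d\gamma_j(v_j)\to v\neq0$. The maximal null geodesic $c(s)=\exp_q(sv)$ satisfies
$$c(s)=\lim_j\gamma_j\exp_{p_j}(sv_j).$$
It therefore lies in the closure of $\cG K$, where $K$ is a compact neighbourhood of $p$. By strong causality, null geodesic segments contained in a small neighbourhood of $p$ are achronal. Since $\ll$ is open and invariant, $c$ is achronal. Thus $c$ is a trapped null line, which is excluded.

Now assume (C1) and (C2). As $\ll$ is open, both extend to $\gamma\in\oG$. If condition {\em 2.} of Proposition \ref{spatial} fails for some $K$, there are a divergent sequence $\gamma_j\in\oG$ and future directed causal curves from $K$ to $\gamma_jK$. Their endpoints diverge, by properness. By (C2), applied to an open $U\supset K$, the curves lie in $\oG L$, which is closed by properness. A limit curve is a future inextendible causal curve $c:[0,\infty)\to\oG L$.

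Choose $\eta_j\in\oG$ with $\eta_jc(j)\in L$. The points $c(j)$ diverge, hence so do the $\eta_j$ and, by properness, the points $\eta_jc(0)$. Along a subsequence the curves $\eta_jc$ therefore have a limit curve $c_\infty\subset\oG L$ which is inextendible in both directions.

Suppose that $c_\infty$ contains points $a\ll b$. Write $a=\lim\eta_ja_j$ and $b=\lim\eta_jb_j$, with $a_j,b_j$ on $c$. The points $a_j$ diverge, again by properness. If we take first $i$ large and then $j$ large, we get
$$\eta_ja_j\ll\eta_ib_i\leq\eta_ia_j=(\eta_i\eta_j^{-1})\,\eta_ja_j ,$$
against (C1). So $c_\infty$ is a trapped null line, which is again a contradiction.
\end{proof}

\section{The causal propagator -- Dependence on the potential}\label{sec:prop}

Let $G_V^+$ and $G_V^-$ be the retarded and advanced Green operators of $P_V$, and let $G_V\doteq G^+_V-G^-_V$ be the causal propagator \cite{BGP}. They commute with every symmetry which preserves $V$, and they satisfy
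\begin{equation}\label{resolvent}
(f,G^+_Vf')=(G^-_Vf,f'),\qquad G^\pm_{V+W}=G^\pm_V-G_V^\pm WG^\pm_{V+W}.
\end{equation}
We need two further facts, valid for every normally hyperbolic operator on a globally hyperbolic spacetime; see \cite[Theorem 6.5.3]{DH} and, for bundles, \cite{IS}. First, the Green operators are continuous from $H^s_{comp}$ to $H^{s+1}_{loc}$ for all $s\in\bR$. Second,
\begin{equation}\label{WFG}
WF(G_V)=\{(x,k_x,y,k_y)\;|\;(x,k_x)\sim(y,-k_y)\}.
\end{equation}
Here $\sim$ relates non-zero null covectors which lie on the same orbit of the geodesic flow. In what follows $1_K$ denotes multiplication by the characteristic function of $K$.

\begin{lemma}\label{entire}
Let $K\subset M$ be compact. The bounded operator $1_KG^\pm_V1_K$ on $L^2$ depends continuously in norm on $V$, for locally uniform convergence of potentials. For all potentials $V,W$ the map $z\mapsto1_KG^\pm_{V+zW}1_K$ extends to an entire function, whose norm is at most $\exp(C(1+|z|^{1/2}))$ for some constant $C$.
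\end{lemma}

\begin{proof}
We treat the retarded case. The set $D\doteq J^+(K)\cap J^-(K)$ is compact and causally convex, so the second identity in \eqref{resolvent} remains true if each Green operator is multiplied by $1_D$ on both sides. Use a splitting \eqref{split} with $t(D)\subset[t_0,t_1]$. For $f$ supported in $D$ and $t\in[t_0,t_1]$, the energy inequality bounds the $L^2(\Sigma)$ norm of $\nabla_{\partial_t}G^+_Vf$ at time $t$ by $C\int_{t_0}^t\|f(t')\|\,dt'$. One more integration gives
$$\|(G^+_Vf)(t)\|\leq C\int_{t_0}^t(t-t')\,\|f(t')\|\,dt' .$$
Iterating this inequality we find, with $C'$ independent of $j$ and $W$,
$$\big\|1_DG^+_V1_D\,(W1_DG^+_V1_D)^j\big\|\leq\frac{(C')^{j+1}}{(2j+1)!}\,\sup_D|W|^j .$$
Hence the iteration of \eqref{resolvent} converges in norm, and it expresses $1_DG^+_{V+zW}1_D$ as the power series in $-z$ with these coefficients. All statements follow.
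\end{proof}

The next lemma shows that Lorentzian distances can be read off from the causal propagator by varying the mass. Its proof uses Hadamard's method of descent.

\begin{lemma}\label{descent}
Let $V$ be a potential and $a$ a smooth positive function. Let $x\ll y$, and let $U\ni x$ and $U'\ni y$ be open. Then the numbers
$$(f',G_{V-m^2a}f),\qquad m\in\bR,\quad f\in\Gamma_0(E|_U),\quad f'\in\Gamma_0(E|_{U'}),$$
do not all vanish. If they coincide with those obtained from another smooth positive function $a'$, then $d_{ag}(x,y)=d_{a'g}(x,y)$.
\end{lemma}

\begin{proof}
The operator $P_V+a\,\partial_s^2$ on $M\times\bR$ is normally hyperbolic for the metric $g+a^{-1}ds^2$. This metric is conformal to the product $ag+ds^2$, hence globally hyperbolic. Let $\mathbf G^\pm$ be the Green operators and let $\mathbf G\doteq\mathbf G^+-\mathbf G^-$.

For $b\in C_0^\infty(\bR)$, the section $\mathbf G^\pm(f\otimes b)$ has compact support in $s$ over each compact subset of $M$. Its Fourier transform in $s$ is a retarded, respectively advanced, solution of $P_{V-m^2a}\phi=\widehat b(m)f$. It therefore equals $\widehat b(m)G^\pm_{V-m^2a}f$, and
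$$\int_{M\times\bR}\langle f'\otimes b',\mathbf G(f\otimes b)\rangle\,d\mu_g\,ds=\frac1{2\pi}\int_\bR\widehat{b'}(-m)\,\widehat b(m)\,(f',G_{V-m^2a}f)\,dm$$
for all $b'\in C_0^\infty(\bR)$. So the given numbers determine the kernel of $\mathbf G$ on $(U'\times\bR)\times(U\times\bR)$.

Set $d\doteq d_{ag}(x,y)$. The points $(x,0)$ and $(y,s)$ are causally related only if $|s|\leq d$. For $s=d$ they are joined by a null geodesic, the lift of a maximizing geodesic of $ag$. By \eqref{WFG}, $d$ is thus the largest $s$ for which $((y,s),(x,0))$ lies in the support of the kernel of $\mathbf G$. This proves both claims.
\end{proof}

\section{The time-smearing map -- Hadamard states}\label{sec:state}

The \emph{algebra of observables} $\Aobs_V(M)$ is the unital $*$-algebra with generators $F_f$, linear in the complex test section $f$, and relations
$$F_f^*=F_{\bar f},\qquad F_{P_Vf}=0,\qquad[F_f,F_{f'}]=i(f,G_Vf')\,\Id .$$
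The group $\cG_V$ acts on it by $F_f\mapsto F_{\gamma f}$. By a \emph{two-point function} for $P_V$ we mean a bidistribution $\omega_2$ which solves the equation of motion in both entries and satisfies
\begin{equation}\label{twopoint}
\omega_2(\bar f,f)\geq0,\qquad\omega_2(f,f')-\omega_2(f',f)=i(f,G_Vf').
\end{equation}
Each two-point function determines a quasi-free state with $\omega(F_fF_{f'})=\omega_2(f,f')$, and this state is invariant if $\omega_2$ is. We call a quasi-free state \emph{pure} if it is pure on the associated Weyl algebra. In terms of the symmetric part $\mu$ of $\omega_2$, this is equivalent \cite{KW} to the identity
\begin{equation}\label{pure}
\mu(f,f)=\frac14\sup_{\mu(f',f')\neq0}\frac{(f,G_Vf')^2}{\mu(f',f')}
\end{equation}
for all real $f$, the supremum being taken over real $f'$.

Let $\cN^+$ and $\cN^-$ be the sets of non-zero null covectors whose metric dual is future directed, respectively past directed. In a splitting \eqref{split}, the $dt$-component $k_t$ is negative on $\cN^+$. A state, quasi-free or not, is called \emph{Hadamard} if $\omega(F_fF_{f'})$ defines a bidistribution $\omega_2$ with
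\begin{equation}\label{Had}
WF(\omega_2)=WF(G_V)\cap(\cN^+\times\cN^-).
\end{equation}
The difference of two Hadamard two-point functions for $P_V$ is symmetric and has wavefront set in $\cN^+\times\cN^-$, so it is smooth. We shall verify \eqref{Had} through a criterion of \cite{SVW}, whose short proof we recall. For $f$ supported in a chart we write $f_k\doteq e^{-ik\cdot x}f$.

\begin{lemma}\label{test}
A two-point function $\omega_2$ is Hadamard if and only if the following holds. For each $(x_0,k_0)\in\cN^+$ there are a chart around $x_0$ and a conic neighbourhood of $k_0$ in which $\omega_2(\overline{f_k},f_k)$ decreases rapidly, for every test section $f$ supported in the chart.
\end{lemma}

\begin{proof}
The condition is necessary, since \eqref{Had} excludes $(x_0,-k_0,x_0,k_0)$ from $WF(\omega_2)$. Conversely, the Cauchy--Schwarz inequality gives
$$|\omega_2(f'_l,f_k)|\leq C(1+|l|)^N\,\omega_2(\overline{f_k},f_k)^{1/2},$$
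with $C,N$ depending on $f'$. So no element of $WF(\omega_2)$ has its second covector in $\cN^+$. By hermiticity, none has its first covector in $\cN^-$. By the equation of motion, both covectors are null or zero. It follows that the wavefront sets of $\omega_2$ and of its transpose are disjoint. By \eqref{twopoint} their union is then $WF(G_V)$, which gives \eqref{Had}.
\end{proof}

Fix a Cauchy temporal function $t$, with its splitting \eqref{split}, and a real $\rho\in C_0^\infty(\bR)$ with $\int\rho^2dt=1$. Let $\Pi_t:E_{(t,y)}\to E_{(0,y)}$ be the parallel transport along the lines $\bR\times\{y\}$. Let $(,)_\Sigma$ be the bilinear pairing of sections of $E|_\Sigma$ defined by $d\mu_{h_0}$, and let $\|\cdot\|_\Sigma$ be the corresponding $L^2$ norm.

\begin{definition}
The {\bf time-smearing map} $S_V$ assigns to a test section $f$ the time dependent section of $E|_\Sigma$
\begin{equation}\label{smear}
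(S_Vf)(t,y)\doteq\rho(t)\,\beta(t,y)^{-1/4}\left(\frac{d\mu_{h_t}}{d\mu_{h_0}}(y)\right)^{1/2}\Pi_t\,(G_Vf)(t,y).
\end{equation}
\end{definition}

Since $G_Vf$ has spacelike compact support, $S_Vf$ is smooth and compactly supported in $\bR\times\Sigma$. We write $\widehat v(\tau)\doteq\int e^{-i\tau t}v(t,\cdot)\,dt$.

\begin{theorem}\label{state}
For every potential $V$, the formula
\begin{equation}\label{formula}
\omega^\rho_{2,V}(f,f')\doteq\frac1\pi\int_0^\infty\tau\,\big(\widehat{S_Vf}(\tau),\widehat{S_Vf'}(-\tau)\big)_\Sigma\,d\tau
\end{equation}
defines a two-point function for $P_V$ with the following properties:
\begin{enumerate}
\item For each compact $K$ there is $C_K$ such that $\omega^\rho_{2,V}(\bar f,f)\leq C_K\|f\|^2_{H^{-1/2}}$ for all $f$ supported in $K$.
\item It is Hadamard.
\item It is invariant under every symmetry of $P$ which preserves $t$ and $V$.
\end{enumerate}
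\end{theorem}

\begin{proof}
Put $v=S_Vf$ and $v'=S_Vf'$. We have
\begin{equation}\label{norm}
\omega^\rho_{2,V}(\bar f,f)=\frac1\pi\int_{-\infty}^0|\tau|\,\|\widehat v(\tau)\|_\Sigma^2\,d\tau\geq0 .
\end{equation}
For $f$ supported in $K$, the section $v$ is supported in a fixed compact set, and \eqref{norm} is at most a constant times $\|v\|^2_{H^{1/2}}$. Since $G_V:H^{-1/2}_{comp}\to H^{1/2}_{loc}$ is continuous, we obtain {\em 1.} In particular \eqref{formula} defines a bidistribution. It solves the equation of motion because $S_VP_V=0$.

Let $\phi=G_Vf$ and $\phi'=G_Vf'$. The future unit normal to the level sets of $t$ is $\beta^{-1/2}\partial_t$. Green's formula therefore gives, for every $t$,
$$(f,G_Vf')=\int_{\{t\}\times\Sigma}\big(\langle\phi,\nabla_{\partial_t}\phi'\rangle-\langle\nabla_{\partial_t}\phi,\phi'\rangle\big)\,\beta^{-1/2}\,d\mu_{h_t}.$$
The transport $\Pi_t$ is orthogonal and turns $\nabla_{\partial_t}$ into $\partial_t$. The derivatives of the scalar factor in \eqref{smear} cancel in the antisymmetric combination, so that
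$$(v,\partial_tv')_\Sigma-(\partial_tv,v')_\Sigma=\rho(t)^2\,(f,G_Vf').$$
Integrating in $t$ yields $(f,G_Vf')=2\int(v,\partial_tv')_\Sigma\,dt$. By Plancherel's theorem,
$$\omega^\rho_{2,V}(f,f')-\omega^\rho_{2,V}(f',f)=\frac1\pi\int_\bR\tau\,(\widehat v(\tau),\widehat{v'}(-\tau))_\Sigma\,d\tau=2i\int_\bR(v,\partial_tv')_\Sigma\,dt=i(f,G_Vf').$$
Thus $\omega^\rho_{2,V}$ is a two-point function.

To prove {\em 2.} we use charts of the form $(t,y)$, where $y$ is a chart of $\Sigma$. Fix $f$ supported in one of them. All the sections $S_Vf_k$ are supported in one compact set. By a finite partition of unity on $\Sigma$, it suffices to estimate the integral in \eqref{norm} with $v$ replaced by $\theta S_Vf_k$, where $\theta=\theta(y)$ is compactly supported in a chart over which $E|_\Sigma$ is trivial.

Let $\kappa$ be the kernel of the map which sends a smooth function $b$ to $\theta S_V(bf)$. It is a compactly supported, vector valued distribution on $\bR^n\times\bR^n$, and the Fourier transform of $\theta S_Vf_k$ in all variables is $\zeta\mapsto\widehat\kappa(\zeta,k)$. Since $\kappa$ is obtained from the kernel of $G_V$ by multiplication with smooth factors, \eqref{WFG} shows that $\zeta_tk_t<0$ for every covector $(\zeta,k)$ in $WF(\kappa)$. By \cite[Proposition 8.1.3]{Hor}, $\widehat\kappa$ decreases rapidly on the closed cone $\{\zeta_t\leq0,\ k_t\leq0\}$. For $k_t\leq0$ and any $N$, the integral to be estimated is therefore bounded by
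$$C\int_{\zeta_t\leq0}|\zeta_t|\,|\widehat\kappa(\zeta,k)|^2\,d\zeta\leq C_N(1+|k|)^{-N}.$$
As $k_t<0$ on $\cN^+$, Lemma \ref{test} applies.

Finally, a symmetry $\gamma$ which preserves $t$ preserves its gradient. Hence it acts as $\gamma(t,y)=(t,\gamma y)$, and it preserves $\beta$, $h_t$ and $\Pi_t$. If it also preserves $V$, then $(S_V\gamma f)(t,\cdot)=\gamma\,(S_Vf)(t,\cdot)$. Since $\gamma$ preserves $(,)_\Sigma$, we obtain {\em 3.}
\end{proof}

The state defined by \eqref{formula} need not be pure. We remedy this with the standard purification of a quasi-free state, for which see \cite{Ver}.

\begin{lemma}\label{purify}
For every Hadamard two-point function $\omega_2$ for $P_V$ there is a pure, quasi-free Hadamard state on $\Aobs_V(M)$ which is invariant under all symmetries preserving $V$ and $\omega_2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the symmetric part of $\omega_2$. Let $\mathcal K$ be the real Hilbert space obtained from $(\Gamma_0(E),\mu)$ by dividing out the null space and completing. By \eqref{twopoint} there is a skew-adjoint $A$ on $\mathcal K$ with $\|A\|\leq1$ and $(f,G_Vf')=2\mu(f,Af')$. Define
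$$\mu^\flat(f,f')\doteq\mu(f,|A|f'),\qquad\omega^\flat_2(f,f')\doteq\mu^\flat(f,f')+\tfrac i2(f,G_Vf').$$
On the complexification of $\mathcal K$, the hermitian forms of $\omega_2$ and $\omega^\flat_2$ are represented by $\Id+iA$ and $|A|+iA$. The spectral theorem gives $0\leq|A|+iA\leq\Id+iA$, that is
$$0\leq\omega^\flat_2(\bar f,f)\leq\omega_2(\bar f,f).$$
Hence $\omega^\flat_2$ is a two-point function, and it is Hadamard by Lemma \ref{test}.

Positivity gives the inequality $\geq$ in \eqref{pure} for $\mu^\flat$. Equality is obtained by letting $f'$ tend to $Jf$ in $\mathcal K$, where $A=J|A|$ is the polar decomposition. A symmetry which preserves $V$ and $\omega_2$ induces an orthogonal map of $\mathcal K$ commuting with $A$, hence with $|A|$. It thus preserves $\omega^\flat_2$.
\end{proof}

Theorem \ref{state} also yields the estimate on which our non-existence results are based.

\begin{corollary}\label{bound}
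Suppose that $\Aobs_V(M)$ has a $\cG_V$-invariant Hadamard state. Then for each compact $K$ there is a constant $C$ such that
$$|(\gamma f',G_Vf)|\leq C\,\|f\|_{H^{-1/2}}\,\|f'\|_{H^{-1/2}}$$
for all $\gamma\in\cG_V$ and all test sections $f,f'$ supported in $K$.
\end{corollary}

\begin{proof}
We may take $f,f'$ real. By \eqref{twopoint}, the Cauchy--Schwarz inequality and invariance, the left hand side is at most $2\,\omega_2(f,f)^{1/2}\omega_2(f',f')^{1/2}$. Since $\omega_2-\omega^\rho_{2,V}$ is smooth, the claim follows from item {\em 1.} of Theorem \ref{state}.
\end{proof}

\section{Invariance for all potentials}\label{sec:main}

We now show that conditions (C1) and (C2) of Proposition \ref{criterion} are forced by the existence of invariant states. For (C1) we use that exponential growth rates depend subharmonically on a complex parameter, an idea familiar from Vesentini's theorem on the spectral radius. For this and for the Phragm\'en--Lindel\"of principle see \cite{Ran}.

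\begin{proposition}\label{obstruction1}
Let $\gamma$ be a symmetry of $P$ such that $x\ll\gamma x$ for some $x\in M$. Then there is a $\gamma$-invariant potential $V$ such that $\Aobs_V(M)$ has no $\gamma$-invariant Hadamard state.
\end{proposition}

\begin{proof}
Suppose that such a state exists for every $\gamma$-invariant potential.

\smallskip
\noindent\emph{Step 1: a periodic chain of regions.}
On a timelike curve from $x$ to $\gamma x$ choose points $x=x_1\ll\dots\ll x_{N+1}=\gamma x$, with $N>2n$. By strong causality we can take them so close that $x_j$ and $x_{j+1}$ lie in a causally convex open subset of a convex normal neighbourhood. There are then relatively compact open neighbourhoods $B_j$ of $x_j$, with $B_{N+1}=\gamma B_1$, such that any $y\in B_j$ and $y'\in B_{j+1}$ satisfy $y\ll y'$ and are not joined by a null geodesic. By \eqref{WFG}, on $B_{j+1}\times B_j$ the kernels of $G^+_V$ and $G_V$ coincide and are smooth.

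Let $B\doteq B_1\cup\dots\cup B_N$. If $l<l'$, all points of $\gamma^lB$ chronologically precede all points of $\gamma^{l'}B$. For $l\geq2$ we have $d_g(x,\cdot)\geq(l-1)\,d_g(x,\gamma x)$ on $\gamma^lB$, and a similar bound holds towards the past. So the sets $\gamma^lB$, $l\in\mathbb Z$, are disjoint and form a locally finite family. For every potential $W$ with compact support in $B$, the sum $\widetilde W\doteq\sum_l\gamma^lW\gamma^{-l}$ is therefore a $\gamma$-invariant potential.

For $\gamma$-invariant $V$ we consider, on the complex square integrable sections over $B$, the operators
$$Q_l[V]\doteq1_B\,\gamma^{-l}\,G^+_V\,1_B .$$
They vanish for $l<0$, and for $l\geq1$ we may replace $G^+_V$ by $G_V$. Let $\theta\in C_0^\infty(M)$ be equal to $1$ on $B$. By Corollary \ref{bound}, the maps $\theta\gamma^{-l}G_V1_B$ are uniformly bounded from $L^2$ to $H^{1/2}$, and $\theta G^+_V1_B$ is bounded between these spaces as well. On sections with support in a fixed compact set, the inclusion $H^{1/2}\to L^2$ has singular values $O(j^{-1/(2n)})$. Hence the $Q_l[V]$ are bounded, uniformly in $l$, in the Schatten class $\mathfrak S_N$. The series
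$$Q[V](w)\doteq\sum_{l\geq0}w^l\,Q_l[V]$$
thus converges in $\mathfrak S_N$ for $|w|<1$.

Fix $m\in\bR$, and write $Q_l$ and $Q(w)$ for the case $V=-m^2$. For real $z$ and $V_z\doteq-m^2+z\widetilde W$, the second identity in \eqref{resolvent} gives $Q_l[V_z]=Q_l-z\sum_{i=0}^lQ_{l-i}WQ_i[V_z]$. Consequently
\begin{equation}\label{BSch}
\big(\Id+zWQ(w)\big)\big(\Id-zWQ[V_z](w)\big)=\Id .
\end{equation}

\smallskip
\noindent\emph{Step 2: the spectrum of $WQ(w)$ is $\{0\}$ for $|w|<1$.}
By \eqref{resolvent} and Lemma \ref{entire}, $\Id+zWQ_0$ is invertible for every $z\in\bC$. Its inverse $R_0(z)=\Id-zW1_BG^+_{-m^2+zW}1_B$ is entire, with norm at most $\exp(C(1+|z|^{1/2}))$. Since $\|Q(w)-Q_0\|=O(|w|)$, a Neumann series shows that $\Id+zWQ(w)$ has an inverse of norm at most $2\|R_0(z)\|$ whenever $|w|\leq\exp(-C'(1+|z|^{1/2}))$. Expand this inverse as $\sum_lR_l(z)w^l$. The coefficients are entire, being polynomials in $R_0(z)$ and in the $zWQ_i$. The functions
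$$u_l(z)\doteq\frac1l\log\max\{1,\|R_l(z)\|\},\qquad l\geq1,$$
are therefore continuous and subharmonic. By Cauchy's inequalities, $0\leq u_l(z)\leq C''(1+|z|^{1/2})$ with $C''$ independent of $l$.

For real $z$, \eqref{BSch} gives $R_l(z)=-zWQ_l[V_z]$ for $l\geq1$. This is bounded in $l$, so $u_l(z)\to0$. For non-real $z$ we apply the Phragm\'en--Lindel\"of principle, in a half-plane, to the difference between $u_l$ and its Poisson integral. We obtain
$$u_l(z)\leq\frac1\pi\int_\bR\frac{|\mathrm{Im}\,z|}{|z-s|^2}\,u_l(s)\,ds ,$$
which tends to $0$ by dominated convergence. Hence, for every $z\in\bC$, the series $\sum_lR_l(z)w^l$ converges in the whole unit disc, where it inverts $\Id+zWQ(w)$. This proves the claim.

\smallskip
\noindent\emph{Step 3: a trace which cannot vanish.}
The operator $(WQ(w))^N$ is of trace class and has spectrum $\{0\}$. Its trace vanishes by Lidskii's theorem \cite{Sim}. The coefficient of $w$ gives
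$$\tr\big(WQ_1(WQ_0)^{N-1}\big)=0 .$$
Take $W=\sum_js_jW_j$, with $s_j\in\bR$ and $W_j$ compactly supported in $B_j$, and extract the coefficient of $s_1\cdots s_N$. Since $1_{B_i}Q_01_{B_j}=0$ for $i<j$, cyclicity of the trace shows that only one ordering of the factors contributes. We get
$$\tr\big(W_1Q_1W_NQ_0W_{N-1}\cdots W_2Q_01_{B_1}\big)=0 .$$
Only the smooth kernel of $G_{-m^2}$ on the sets $B_{j+1}\times B_j$ occurs here, so the trace is the integral of the cyclic product of kernels. Choose $y_j\in B_j$ and $e_j\in E_{y_j}$, and let $W_j$ approximate $e_j\langle e_j,\cdot\rangle$ times the Dirac measure at $y_j$. With $y_{N+1}\doteq\gamma y_1$ and $e_{N+1}\doteq\gamma e_1$, we find
$$\prod_{j=1}^N\big\langle e_{j+1},G_{-m^2}(y_{j+1},y_j)\,e_j\big\rangle=0 .$$
This is a product of polynomials in $(e_1,\dots,e_N)$. Hence, for each choice of the points, one of the maps $G_{-m^2}(y_{j+1},y_j)$ is zero. The $N$ corresponding closed sets cover $B_1\times\dots\times B_N$, so one of them has an interior point. Thus the kernel of $G_{-m^2}$ vanishes on a non-empty open set $U'\times U\subset B_{j+1}\times B_j$, for some $j$.

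We may take $U$ and $U'$ from a fixed countable base. The same pair then occurs for uncountably many $m$. By the analyticity in Lemma \ref{entire}, the kernel of $G_{-m^2}$ vanishes on $U'\times U$ for all $m$. This contradicts Lemma \ref{descent}.
\end{proof}

\begin{proposition}\label{obstruction2}
Let $\oG$ act properly on $M$. Suppose that $\Aobs_V(M)$ has a $\cG$-invariant Hadamard state for every $\cG$-invariant smooth real function $V$. Then {\rm(C2)} holds.
\end{proposition}

\begin{proof}
Let $U$ be open and relatively compact. The invariant smooth real functions form a closed subspace $\mathcal V$ of the Fr\'echet space $C^\infty(M)$. The sets
$$\mathcal V_N\doteq\{V\in\mathcal V\;|\;\|1_{\gamma U}G_V1_U\|\leq N\ \text{ for all }\gamma\in\cG\},\qquad N\in\mathbb N,$$
are closed by Lemma \ref{entire}, and they cover $\mathcal V$ by Corollary \ref{bound}. By Baire's theorem one of them has an interior point $V_0$. A basic neighbourhood in $C^\infty(M)$ constrains a function only on a compact set. So there are $\varepsilon>0$ and a compact $L$ such that $V_0+c+zW\in\mathcal V_N$ for all $c\in(-\varepsilon,\varepsilon)$, all $z\in\bR$ and all $W\in\mathcal V$ vanishing near $L$.

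Fix such $c$ and $W$, and fix $\gamma\in\cG$. The entire function $z\mapsto1_{\gamma U}G_{V_0+c+zW}1_U$ has order at most $1/2$ and is bounded on the real axis. By the Phragm\'en--Lindel\"of principle it is bounded on both half-planes, hence constant. By analyticity in $c$,
\begin{equation}\label{blind}
1_{\gamma U}\,G_{V_0+c+zW}\,1_U=1_{\gamma U}\,G_{V_0+c}\,1_U\qquad\text{for all }c,z\in\bR .
\end{equation}

Suppose now that $x\ll p\ll y$, with $x\in U$, $y\in\gamma U$ and $p\notin\oG L$. By properness $\oG L$ is closed, and we can average over $\oG$ a non-negative test function which is supported in its complement and positive at $p$. This gives $W\in\mathcal V$ with $W\geq0$, $W(p)>0$ and $W=0$ near $L$. For $\lambda>0$ set $a=1+\lambda W$. Equation \eqref{blind} with $c=-m^2$ and $z=-m^2\lambda$, together with Lemma \ref{descent}, gives $d_{ag}(x,y)=d_g(x,y)$. But the $ag$-length of a timelike curve from $x$ to $y$ through $p$ tends to infinity with $\lambda$. This contradiction proves that $I^+(U)\cap I^-(\gamma U)\subset\oG L$.
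\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\geq2$, let $E$ and $P$ be as in Section \ref{sec:geo}, and let $\cG$ be any group of symmetries of $P$.
\begin{enumerate}
\item If $\cG$ preserves a Cauchy surface, then for every potential $V$ the algebra $\Aobs_V(M)$ has a pure, quasi-free Hadamard state invariant under $\cG_V$.
\item Conversely, suppose that $\cG$ traps no null line and that, for every potential $V$, the algebra $\Aobs_V(M)$ has some Hadamard state invariant under $\cG_V$. Then $\cG$ preserves a Cauchy surface.
\end{enumerate}
\end{theorem}

\begin{proof}
In case {\em 1.}, Proposition \ref{spatial} provides a $\cG$-invariant Cauchy temporal function. By Theorem \ref{state}, the associated two-point function \eqref{formula} is Hadamard and $\cG_V$-invariant. Lemma \ref{purify} turns it into a pure state with the same properties.

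In case {\em 2.}, $\oG$ acts properly by Proposition \ref{criterion}. Proposition \ref{obstruction1} gives (C1). Since $\cG_V=\cG$ for every invariant function $V$, Proposition \ref{obstruction2} gives (C2). The second part of Proposition \ref{criterion} concludes the proof.
\end{proof}

\begin{remark}
The Killing fields in \cite[Theorem 4.1]{DD} satisfy $\mathcal L_\xi\chi^+=0$ for a non-constant function $\chi^+(t)$. They are all tangent to any level set of $t$ on which $d\chi^+\neq0$, so their flows generate a group which preserves a Cauchy surface. By item {\em 1.} with $V=0$, an initial state invariant under these flows, which that theorem presupposes, always exists. For general $V$, item {\em 1.} gives a state with the properties asserted there, which is moreover pure and invariant under discrete symmetries of that Cauchy surface preserving $V$.
\end{remark}

\begin{remark}
In item {\em 1.} it is not enough that the orbits be spacelike, nor that $\cG$ preserve a temporal function which is not Cauchy. On $\bR^3$ take
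$$g=-dt^2+dr^2+b(r)^2dx^2,\qquad b(r)^2=1+e^{-r^2},$$
with $P=\square_g$, and let $\cG$ be the flow of the spacelike Killing field $\partial_t+\partial_x$. The invariant function $u=t-x$ obeys $du\geq(1-b^{-1})\,dt$ along future directed causal curves. Hence (C1) holds and no null line is trapped. On the other hand, the curves with $dx=b^{-2}dt$ and $|dr|=(1-b^{-2})^{1/2}dt$ are null and satisfy $du=(1-b^{-2})^{1/2}|dr|$. Following them from $r=0$ to $r=R$ and back increases $t$ by at least $2R$, and $u$ by an amount bounded independently of $R$. So condition {\em 2.} of Proposition \ref{spatial} fails. By Propositions \ref{criterion} and \ref{obstruction2}, there is an invariant function $V$ for which no invariant Hadamard state exists.
\end{remark}

\section{Trapped null lines -- an ultrastatic example}\label{sec:ex}

If a null line is trapped, invariant states may fail to exist for some potential. The boosts of Minkowski spacetime are an example, by Proposition \ref{obstruction1}. We now show that they may also exist for all potentials, so that the hypothesis on null lines in Theorem \ref{main} cannot be removed.

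Consider a scalar field with $P=\square_g$ on $M=\bR\times\mathbb H^3$. In Fermi coordinates around a geodesic of $\mathbb H^3$,
$$g=-dt^2+\cosh^2\!y\;dx^2+dy^2+\sinh^2\!y\;d\vartheta^2 .$$
Let $\cG\simeq\bR$ be the flow of $\partial_t+\partial_x$. The orbit $\{t=x,\ y=0\}$ is a trapped null line, so $\cG$ preserves no Cauchy surface.

Set $u\doteq t-x$ and $\ell\doteq\log\cosh y$. The functions $x\pm\ell$ have unit gradient on $\mathbb H^3$, so $u\pm\ell$ do not decrease along future directed causal curves. It follows that the \emph{tubes} $Z_C\doteq\{|u|+\ell\leq C\}$ are causally convex and that
\begin{equation}\label{tubes}
J^-(Z_C)\cap\{u\geq-1\}\subset Z_{C+2},\qquad J^+(Z_C)\cap\{u\leq1\}\subset Z_{C+2}.
\end{equation}
Each tube is $\cG$-invariant, and its slices at constant $t$ are compact and mutually isometric.

We call a potential $W$ \emph{tame} if each $\partial_t^lW$, $l\geq0$, is bounded on each tube. Let $\mathcal X$ be the space of functions $f$ supported in some tube, with $\partial_t^lf$ continuous for all $l\geq0$, for which all the seminorms
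$$\|f\|_{C,N}\doteq\max_{l\leq N}\,\sup_{Z_C}\,e^{|t|/2}\,|\partial_t^lf|$$
are finite.

\begin{lemma}\label{decay}
Let $W$ be tame. Then the kernels of $G^\pm_W$ are measures, and the integrals $G^\pm_Wf$ converge absolutely for $f\in\mathcal X$. For all $C$ and $N$ there is a constant $c$ such that
$$\|e^{-i\lambda t}G^\pm_W(e^{i\lambda t}f)\|_{C,N}\leq c\,\|f\|_{C,N}$$
for all $\lambda\in\bR$ and all $f\in\mathcal X$ supported in $Z_C$.
\end{lemma}

\begin{proof}
We treat the retarded case. For $q,p\in M$ let $T=t(q)-t(p)$, and let $r$ be the hyperbolic distance between their projections to $\mathbb H^3$. On radial functions, multiplication by $r/\sinh r$ intertwines the flat Laplacian with $\Delta_{\mathbb H^3}+1$. Hence the kernel of $G^+_{1+\mu^2}$ is $r/\sinh r$ times the retarded Minkowski kernel of $\square+\mu^2$. In particular $\Lambda\doteq-G^+_1$ has the positive kernel $\delta(T-r)/(4\pi\sinh r)$, and the kernel of $\Lambda_\mu\doteq\sum_{j\geq0}\mu^{2j}\Lambda^{j+1}=-G^+_{1+\mu^2}$ is
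$$\frac{\delta(T-r)}{4\pi\sinh r}+1_{\{T>r\}}\,\frac r{\sinh r}\sum_{j\geq1}\frac{\mu^{2j}\,(T^2-r^2)^{j-1}}{2\pi\,4^j\,j!\,(j-1)!}.$$

For $p\leq q$ in $Z_C$ we have $T-2C\leq r\leq T$, hence $T^2-r^2\leq4CT$. For $\mu>0$ the second term is therefore at most a constant times $(1+T)\exp(-T+2\mu\sqrt{CT})$. As for the first term, the points $p\in Z_C$ with $T\in[l,l+1]$ project to a subset of $\mathbb H^3$ whose volume does not depend on $l$ or $q$, and $1/\sinh r$ is locally integrable. It follows that
\begin{equation}\label{majorant}
\sup_{q\in Z_C}\int_{Z_C}e^{T/2}\,\Lambda_\mu(q,dp)<\infty\qquad\text{for all }C,\mu>0 .
\end{equation}

By \eqref{resolvent}, $G^+_W=-\sum_j\Lambda\,((W-1)\Lambda)^j$. Conjugation by $e^{i\lambda t}$ multiplies the kernel of $\Lambda$ by $e^{-i\lambda T}$. The conjugated operator thus commutes with $\partial_t$, and its kernel has the same modulus as that of $\Lambda$. By causal convexity, only values on $Z_C$ are involved. Let $b\geq1$ bound $W-1$ and its first $N$ derivatives in $t$ there. Applying $\partial_t^l$ with $l\leq N$ to the $j$-th summand produces at most $(j+1)^N\leq2^{Nj}$ terms. Each of them is bounded by $b^j\Lambda^{j+1}\max_{i\leq N}|\partial_t^if|$. Summing over $j$ and using \eqref{majorant} with $\mu^2=2^Nb$ gives the claim.
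\end{proof}

The state is now obtained from the dual M\o ller operators of \cite{DD}, with a cut-off in $u$ instead of $t$. The level sets of $u$ are not Cauchy surfaces, and Lemma \ref{decay} compensates for the loss of compact supports.

\begin{proposition}\label{example}
In this example, for every potential $V$ the algebra $\Aobs_V(M)$ has a pure, quasi-free Hadamard state invariant under $\cG_V$.
\end{proposition}

\begin{proof}
If $\cG_V$ is trivial, Theorem \ref{state} and Lemma \ref{purify} suffice. Otherwise each tube is covered by the $\cG_V$-translates of a compact set, and so $V$ is tame. Let $\chi=\chi(u)$ be smooth, equal to $0$ for $u\leq-1$ and to $1$ for $u\geq1$. The potentials $V^+\doteq\chi V$ and $V^-\doteq V-V^+$ are tame and $\cG_V$-invariant. Set
$$R_1\doteq\Id-V^+G^-_{V^+},\qquad R_2\doteq\Id-V^-G^+_V,\qquad\mathcal R\doteq R_1R_2 .$$
By \eqref{tubes} and Lemma \ref{decay}, these operators map $\mathcal X$ to itself. They commute with $\cG_V$. On $C_0^\infty(M)$ we have $R_2P_V=P_{V^+}$ and $R_1P_{V^+}=P$, hence $\mathcal RP_V=P$.

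By \eqref{majorant} and dominated convergence, the identities \eqref{resolvent} for tame potentials extend to $\mathcal X$. Thus $G^+_{V^+}R_2=G^+_V$, and
$$(R_2f,G^+_{V^+}R_2f')=(f,G^+_Vf')-(V^-G^+_Vf,G^+_Vf').$$
The last term is symmetric in $f$ and $f'$, so antisymmetrization gives $(R_2f,G_{V^+}R_2f')=(f,G_Vf')$. The same argument applies to $R_1$, starting from $G^-_0R_1=G^-_{V^+}$. Therefore
\begin{equation}\label{sympl}
(\mathcal Rf,G_0\mathcal Rf')=(f,G_Vf').
\end{equation}

Let $\Omega\doteq(-\Delta_{\mathbb H^3})^{1/2}\geq1$. The ground state of $P$ has two-point function $\langle\Psi\bar f,\Psi f'\rangle_{L^2(\mathbb H^3)}$, where the scalar product is antilinear in its first entry and
$$\Psi f\doteq(2\Omega)^{-1/2}\int_\bR e^{it\Omega}f(t,\cdot)\,dt .$$
It is $\cG$-invariant and it extends to $\mathcal X\subset L^1(\bR;L^2(\mathbb H^3))$. By approximation and \eqref{majorant}, the extension still satisfies \eqref{twopoint} with $G_0$. In view of \eqref{sympl} and Lemma \ref{decay},
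$$\omega_2(f,f')\doteq\langle\Psi\mathcal R\bar f,\Psi\mathcal Rf'\rangle_{L^2(\mathbb H^3)}$$
is a $\cG_V$-invariant two-point function for $P_V$.

It remains to check the Hadamard condition. Let $f$ be supported in a product chart, and let $k$ range in a cone on which $\lambda\doteq-k_t\geq\varepsilon|k|$, with $\varepsilon>0$. Every covector of $\cN^+$ lies in the interior of such a cone. The $t$-derivatives of $e^{-i\lambda t}f_k$ are bounded uniformly in $k$. By Lemma \ref{decay}, the functions $F_k\doteq e^{-i\lambda t}\mathcal Rf_k$ are supported in a fixed tube and bounded in each seminorm of $\mathcal X$. Integrating by parts $N$ times,
$$\|\Psi\mathcal Rf_k\|=\Big\|(2\Omega)^{-1/2}(\Omega+\lambda)^{-N}\int_\bR e^{it(\Omega+\lambda)}\,\partial_t^NF_k(t,\cdot)\,dt\Big\|\leq C_N\lambda^{-N}.$$
Thus $\omega_2$ is Hadamard by Lemma \ref{test}, and Lemma \ref{purify} concludes the proof.
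\end{proof}

\end{document}
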